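# Dirichlet–regularity duality for the biharmonic equation without square functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kilty and Shen proved that, in a bounded Lipschitz domain, the $L^q$ Dirichlet problem for $\Delta^2$ is uniquely solvable if and only if the $L^p$ regularity problem is, where $1/p+1/q=1$. We give a short proof that treats both directions at once. It uses no square functions, no $L^2$ solvability theory and no approximating domains. We also recover the equivalence with their bilinear estimate.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outer unit normal $n$, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Throughout, $1<s<\infty$, $s'=s/(s-1)$, and $\|\cdot\|_s$ is the norm of $L^s(\partial\Omega)$. For a fixed large $\alpha$, put
$$\gamma(Q)=\{x\in\Omega:|x-Q|<\alpha\delta(x)\},\qquad Nw(Q)=\sup_{\gamma(Q)}|w|.$$
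Let $\tau_{ij}=n_i\partial_j-n_j\partial_i$ be the tangential derivatives, and set
$$\mathcal L_1=\{1,\partial_1,\dots,\partial_d\},\qquad \mathcal L_2=\mathcal L_1\cup\{\tau_{ij}\partial_l\}_{i,j,l},\qquad [f]_{k,s}=\sum_{L\in\mathcal L_k}\|Lf\|_s .$$
For $k=1,2$, the space $WA^{k,s}$ is the $L^s$ closure of the arrays $(\partial^\beta f|_{\partial\Omega})_{|\beta|\le k}$ with $f\in C_c^\infty(\mathbb R^d)$. The seminorm $[\cdot]_{k,s}$ extends to it by continuity.

A *solution of $P(k,s)$* with data $\dot f\in WA^{k,s}$ is a biharmonic function $u$ in $\Omega$ such that $N(\nabla^ku)\in L^s$ and $\partial^\beta u\to f_\beta$ nontangentially a.e. for $|\beta|\le1$. The problem is *uniquely solvable* if the following both hold.

* **Existence.** Every $\dot f$ has a solution $u$ such that $\nabla^ku$ has nontangential limits a.e. and
$$\sum_{j=0}^k\|N(\nabla^ju)\|_s\le C[\dot f]_{k,s}.\tag{1}$$
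* **Uniqueness.** The only solution with zero data is $0$.

Thus $P(1,q)$ is the Dirichlet problem $(D)_q$, and $P(2,p)$ is the regularity problem $(R)_p$.

**Theorem 1** ([KS, Theorem 1.1]). *Let $1<p<\infty$ and $q=p'$. Then $(D)_q$ is uniquely solvable in $\Omega$ if and only if $(R)_p$ is.*

The companion statement involves a form whose definition relies on Verchota's theorem [V2] that $(R)_2$ is uniquely solvable. Let $u_f$ be the $(R)_2$ solution with the data of $f$, and put $\Lambda[f,g]=-\int_\Omega\Delta u_f\,\Delta u_g$.

**Theorem 2** ([KS, Theorem 1.2]). *The conditions of Theorem 1 are equivalent to*
$$|\Lambda[f,g]|\le C[f]_{2,p}[g]_{1,q}\qquad\text{for all }f,g\in C_c^\infty(\mathbb R^d).\tag{2}$$

### Previous work

The $L^2$ problems were solved in [DKV, V2]. The duality method is due to Verchota [V1, V2], and [KS2] treats second order systems. The simplest proof of Theorem 1 that I know is the original one. The later related results I know, such as [HKMP, BHM], concern other settings and also use square functions. This account is from memory, as I could not search the literature.

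The proof in [KS] consists of four implications passing through (2). Besides singular integrals on Lipschitz surfaces, it uses:

* both directions of the area integral theorem of [PV], and Stein's comparison of square functions;
* the $L^2$ regularity theory for $\Delta^2$ and the $L^s$ regularity theory for $\Delta$;
* a Fatou theorem for third derivatives, and smooth approximating domains;
* Calderón–Zygmund estimates for volume potentials and Hardy's inequality, to control localization errors.

### What is new

The theorems are not new. The contribution is a proof of Theorem 1 that uses none of the items in this list. It rests on three changes.

1. One explicit divergence-free vector field gives a pointwise sharp-function estimate, which replaces the square function theory. The same lemma serves both directions.
2. We localize by averaging translates. This preserves the equation, so no correction by volume potentials is needed.
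3. We apply the solvability estimate only to functions that are biharmonic *across* $\partial\Omega$. The dual solution has the right boundary values because a certain potential vanishes outside $\Omega$.

Several ideas are borrowed. Vertical primitives and the underlying Rellich identities go back to [DKV, V1, V2]. The level-set argument in Lemma 3 is modelled on Koosis's proof of the Burkholder–Gundy–Silverstein theorem [K]; see also [FS]. Testing with exterior poles is the classical device from Runge's theorem. The tangential integrations by parts, the Hahn–Banach representation and the cutoff proof of uniqueness have counterparts in [KS]. No result of [KS] is assumed.

## 2. Standard tools

Let $\Gamma$ be the usual fundamental solution of $\Delta^2$, and put $\Gamma^x(y)=\Gamma(y-x)$. We use three standard facts, none of which concerns the solvability of a boundary value problem.

**(A) Interior estimates.** If $w$ is biharmonic in $B=B(x,\rho)$, then $|\nabla^jw(x)|\le C_j\rho^{-j}\sup_B|w|$.

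**(B) Maximal functions.** The Hardy–Littlewood operator $\mathcal M$ is bounded on $L^s$. For a bounded function $H$ on a cube $I_0$, the Fefferman–Stein inequality ([FS]; [GM, Chapter 6]) states that
$$\|H\|_{L^s(I_0)}\le C\|H^\#\|_{L^s(I_0)}+C\|H\|_{L^1(I_0)},\qquad H^\#(y)=\sup_{y\in I\subset I_0}\inf_c\frac1{|I|}\int_I|H-c|.$$
Here $I$ ranges over axis-parallel cubes, and $C$ may depend on $I_0$.

**(C) Boundary potentials.** For $|\beta|\le3$ and $g\in L^s(\partial\Omega)$, the function $x\mapsto\int_{\partial\Omega}g\,\partial^\beta\Gamma^x\,d\sigma$ has nontangential limits a.e. from each side of $\partial\Omega$. Its interior and truncated exterior nontangential maximal functions have $L^s$ norm at most $C\|g\|_s$. If $|\beta|\le2$ and $g$ is bounded, the function is continuous on $\mathbb R^d$.

For $|\beta|=3$ the kernel is odd and homogeneous of degree $1-d$, and (C) is the standard form of the Coifman–McIntosh–Meyer theorem ([CMM]; [HMT, §3]). It is also needed in [KS, §7]. For $|\beta|\le2$ the kernel is locally $O(|x-y|^{3/2-d})$, and (C) is elementary.

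The divergence theorem gives, for smooth $a$ and $b$,
$$\int_{\partial\Omega}a\,\tau_{ij}b\,d\sigma=\int_\Omega(\partial_ia\,\partial_jb-\partial_ja\,\partial_ib)\,dx=-\int_{\partial\Omega}b\,\tau_{ij}a\,d\sigma.\tag{3}$$
Equality of the outer terms requires smoothness only near $\partial\Omega$. Note also that $\|Nw\|_s$ controls $\sup|w|$ on each compact subset of $\Omega$.

**Charts.** Let $M\ge1$ be a Lipschitz constant for $\partial\Omega$. After a rigid motion taking a given boundary point to $0$, the domain coincides near $0$ with $\{x_d>\eta(x')\}$, where $\eta$ is $M$-Lipschitz. Put
$$e=e_d,\qquad X(y,t)=(y,\eta(y)+t),\qquad I_0=[-r,r]^{d-1}.$$
Take $r$ so small that this description of $\Omega$ holds near $X(2I_0\times[-r,5r])$ and
$$t/(2M)\le\delta(X(y,t))\le t\qquad(y\in2I_0,\ 0\le t\le5r).$$
Call the interior of $X(I_0\times[-r,r])$ a *box*, and fix finitely many boxes covering $\partial\Omega$. Take $\alpha=\alpha(d,M)$ so large that, for $y,z\in2I_0$ and $0<t\le5r$,
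$$x=X(z,t),\quad |y-z|_\infty\le t\quad\Longrightarrow\quad B(x,\delta(x)/2)\subset\gamma(X(y,0)).\tag{4}$$

**Conventions.** In [KS] the norms contain powers of $|\partial\Omega|$, which equal $1$ after a dilation, and the cones are truncated. By the standard comparison of cones, their choice does not affect a.e. nontangential convergence. It affects $\|Nw\|_s$ only by a constant factor and a supremum over a compact set. For biharmonic $w$, that supremum is controlled by the values in a boundary collar, since $\zeta w=\Gamma*\Delta^2(\zeta w)$ for cutoffs $\zeta\in C_c^\infty(\Omega)$. So our problems are the same as those of [KS].

## 3. The main lemma

Let $\mathcal B$ be the space of functions in $C_c^\infty(\mathbb R^d)$ that are biharmonic in some neighborhood of $\overline\Omega$.

Work in one chart. Fix a smooth $\theta$ on $[0,r]$ with $\theta(\rho)=\rho$ for $\rho\le r/2$ and $\theta=0$ near $r$. Define
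$$Tw(x)=\int_0^r\theta(\rho)\,w(x+\rho e)\,d\rho,\qquad T_0w(x)=\int_{r/2}^r\theta''(\rho)\,w(x+\rho e)\,d\rho .$$
These operators commute with derivatives, and two integrations by parts give
$$\partial_d^2Tw=w+T_0w.\tag{5}$$
If $w$ is harmonic near $\overline\Omega$, then $Tw$ and $T_0w$ are harmonic near $X(2I_0\times[0,4r])$.

For vector fields $A,B$, put $\mathcal R(A,B)=(A\cdot B)e-A_dB-B_dA$. If both are gradients, then $\partial_dA=\nabla A_d$ and $\partial_dB=\nabla B_d$. This gives Rellich's identity
$$\operatorname{div}\mathcal R(A,B)=-A_d\operatorname{div}B-B_d\operatorname{div}A.\tag{6}$$

**Lemma 3.** *Let $v\in\mathcal B$ and $K=T\Delta v$. For every $1<s<\infty$,*
$$\|\nabla K(X(\cdot,0))\|_{L^s(I_0)}\le C\|N(\nabla v)\|_s .$$

**Proof.** Put $V=\partial_d^2Tv=v+T_0v$. On $X(2I_0\times[0,4r])$ we have
$$\Delta K=0,\qquad \Delta V=\partial_d^2K.$$
Let $a(y)=N(\nabla v)(X(y,0))$. This function is bounded and lower semicontinuous.

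*Step 1: pointwise bounds.* In the situation of (4), fact (A) gives $|\nabla^{1+j}v(X(z,t))|\le Ct^{-j}a(y)$. We have $X(z,t)+\rho e=X(z,t+\rho)$, $|\theta(\rho)|\le C\rho$, and $\int_0^\infty\rho(t+\rho)^{-3}d\rho=1/(2t)$. Hence
$$|\nabla V|+t|\nabla^2K|\le Ca(y)\quad\text{at }X(z,t),\qquad\text{if }y,z\in2I_0,\ |y-z|_\infty\le t\le4r.\tag{7}$$
The case $t=0$ follows by continuity. In the same way,
$$|\nabla K(X(0,4r))|\le C\inf_{2I_0}a.\tag{8}$$

*Step 2: a divergence-free field.* Fix a closed cube $I\subset I_0$ with center $y_I$ and side $\ell$. Put
$$c_I=\nabla K(X(y_I,2\ell)),\qquad F=\nabla K-c_I,\qquad \mu=M+2,$$
and define
$$Z=\mathcal R(F,F)+2\mu^2\big(F_d^2\,e+2\mathcal R(F,\nabla V)\big).$$
The field $F$ is a gradient, $\operatorname{div}F=0$, and $\Delta V=\partial_dF_d$. So (6) gives $\operatorname{div}Z=0$.

Clearly $|Z|\le C(|F|^2+|\nabla V|^2)$. For any vector $\nu$ with $\nu_d=1$ and $|\nu|\le\mu$,
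$$Z\cdot\nu\ \ge\ |F|^2-2\mu|F_d||F|+2\mu^2F_d^2-C|F||\nabla V|\ \ge\ \tfrac14|F|^2-C|\nabla V|^2.\tag{9}$$

*Step 3: integration above a level set.* For $\lambda>0$, let $E=\{y\in2I:a(y)\le\lambda\}$ and $a_\lambda=\min(a,\lambda)$. We claim that
$$\int_{I\cap E}|F(X(y,0))|^2\,dy\le C\int_{2I}a_\lambda^2\,dy.\tag{10}$$
We may assume that the closed set $E$ is nonempty. Let $\omega(y)$ be the distance from $y$ to $E$ in the norm $|\cdot|_\infty$. Then $\omega$ is $1$-Lipschitz, and $\omega\le2\ell$ on $2I$.

Let $y\in2I$ and $\omega(y)\le t\le2\ell$. Apply (7) at $X(y,t)$ twice, with vertex $y$ and with vertex a nearest point of $E$. This gives
$$|\nabla V|+t|\nabla F|\le Ca_\lambda(y)\quad\text{at }X(y,t).\tag{11}$$
On all of $X(2I\times\{2\ell\})$, (7) gives $\ell|\nabla F|\le C\inf_{2I}a\le Ca_\lambda(y)$. Integrate $\nabla F$ along this surface from $X(y_I,2\ell)$, where $F=0$, to $X(y,2\ell)$, and then vertically down. For $t>0$ we obtain
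$$|F(X(y,t))|\le Ca_\lambda(y)\log(4\ell/t).\tag{12}$$

Choose a Lipschitz cutoff $0\le\chi\le1$ with $|\nabla\chi|\le C/\ell$ that equals $1$ on $X(I\times\{0\})$ and is supported in $X(2I\times[-\ell,\ell])$. Apply the divergence theorem to $\chi Z$ in the region $\{x_d>(\eta+\omega)(x')\}$. With $\nu=(-\nabla(\eta+\omega),1)$, estimates (11) and (12) give
$$\begin{aligned}\int_{2I}(\chi Z)(X(y,\omega(y)))\cdot\nu\,dy&=-\int_{\{x_d>\eta+\omega\}}Z\cdot\nabla\chi\,dx\\&\le\frac C\ell\int_{2I}a_\lambda(y)^2\int_0^\ell\log^2\frac{4\ell}t\,dt\,dy\le C\int_{2I}a_\lambda^2\,dy.\end{aligned}$$
Bound the left side from below by (9), using (11) for the term $|\nabla V|^2$. Since $\omega=0$ and $\chi=1$ over $I\cap E$, this proves (10).

*Step 4: conclusion.* We have $a_\lambda=\lambda$ on $I\setminus E$. So (10) and Chebyshev's inequality give
$$|\{y\in I:|F(X(y,0))|>\lambda\}|\le|I\setminus E|+\frac C{\lambda^2}\int_{2I}a_\lambda^2\le\frac C{\lambda^2}\int_{2I}a_\lambda^2 .$$
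Integrate in $\lambda$, using $\int_0^\infty\lambda^{-2}\min(a,\lambda)^2\,d\lambda=2a$. With $H(y)=\nabla K(X(y,0))$, the result is
$$\int_I|H-c_I|\le C\int_{2I}a .$$
Thus $H^\#\le C\mathcal M(a1_{2I_0})$ on $I_0$. Taking $I=I_0$ and using (8), we also get $\|H\|_{L^1(I_0)}\le C\int_{2I_0}a$. The lemma now follows from (B). ∎

## 4. A pairing estimate

From now on, $k\in\{1,2\}$ and $m=3-k$. The next estimate requires no solvability hypothesis.

**Proposition 4.** *For $\varphi\in\mathcal B$ and $f\in C_c^\infty(\mathbb R^d)$,*
$$\Big|\int_\Omega\Delta\varphi\,\Delta f\Big|\le C\|N(\nabla^m\varphi)\|_{s'}\,[f]_{k,s}.$$

**Proof.** The function $h=\Delta\varphi$ is harmonic in $\Omega$, so the integral vanishes if $f=0$ near $\partial\Omega$. Multiplication by a fixed smooth function is bounded for $[\cdot]_{k,s}$. By a partition of unity, we may therefore assume that $f$ is supported in one box.

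By (5), $h=\partial_d^2Th-T_0h$. On $X(I_0\times[0,r])$, the harmonic function $T_0h$ involves only the values of $h$ on a fixed compact subset of $\Omega$. By (A), it satisfies $|T_0h|+|\nabla T_0h|\le C\|N(\nabla^m\varphi)\|_{s'}$ there. Hence
$$\int_\Omega T_0h\,\Delta f=\int_{\partial\Omega}(T_0h\,\partial_nf-f\,\partial_nT_0h)\,d\sigma$$
obeys the required bound. It remains to estimate $J=\int_\Omega\partial_d^2Th\,\Delta f$.

If $k=1$, take $v=\partial_d\varphi$ and $K=T\Delta v=\partial_dTh$. By (6),
$$J=\int_\Omega\partial_dK\,\Delta f=-\int_{\partial\Omega}\mathcal R(\nabla K,\nabla f)\cdot n\,d\sigma .$$

If $k=2$, take $v=\varphi$ and $K=T\Delta v=Th$. Since $\Delta K=0$ on $\Omega\cap\operatorname{supp}f$, formula (3) gives
$$J=\int_\Omega(\partial_d^2K\,\Delta f-\Delta K\,\partial_d^2f)=\sum_j\int_{\partial\Omega}\big(\partial_dK\,\tau_{dj}\partial_jf+\partial_jK\,\tau_{dj}\partial_df\big)\,d\sigma ,$$
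because the mixed terms $\partial_j\partial_dK\,\partial_j\partial_df$ cancel.

In both cases $|\nabla v|\le|\nabla^m\varphi|$. Hölder's inequality and Lemma 3, with exponent $s'$, finish the proof. ∎

## 5. Existence

**Proposition 5.** *Existence holds for $P(k,s)$ provided that*
$$\Big|\int_\Omega\Delta\varphi\,\Delta f\Big|\le C[\varphi]_{m,s'}[f]_{k,s}\qquad\text{for all }\varphi\in\mathcal B,\ f\in C_c^\infty(\mathbb R^d).\tag{13}$$

**Proof.** First let $f\in C_c^\infty(\mathbb R^d)$. By (13), the integral is a bounded linear functional of the tuple $(L\varphi)_{L\in\mathcal L_m}$, which lies in a product of copies of $L^{s'}(\partial\Omega)$. The Hahn–Banach theorem gives $g_L\in L^s(\partial\Omega)$ with
$$\int_\Omega\Delta\varphi\,\Delta f=\sum_{L\in\mathcal L_m}\int_{\partial\Omega}g_L\,L\varphi\,d\sigma\quad(\varphi\in\mathcal B),\qquad\sum_L\|g_L\|_s\le C[f]_{k,s}.\tag{14}$$
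Let $\Phi^x=\Delta\Gamma^x$, a fundamental solution of the Laplacian. For $x\notin\partial\Omega$, define
$$S(x)=\sum_{L\in\mathcal L_m}\int_{\partial\Omega}g_L\,L\Gamma^x\,d\sigma,\qquad Y(x)=\int_\Omega\Phi^x\,\Delta f\,dy .$$
We claim that the required solution is
$$u=f-Y+S\quad\text{in }\Omega.$$
It is biharmonic, because $S$ is biharmonic and $W=f-Y$ is harmonic in $\Omega$.

*Estimates.* The derivatives of $S$ of order at most $k$ involve at most $k+m=3$ derivatives of $\Gamma$, so (C) applies to them.

For $W$, start from Green's formula and differentiate. Use (3) and the identity $\partial_n\partial_j\Phi^x=\sum_i\tau_{ij}\partial_i\Phi^x$ on $\partial\Omega$. This gives
$$\begin{aligned}W(x)&=\int_{\partial\Omega}(f\,\partial_n\Phi^x-\partial_nf\,\Phi^x)\,d\sigma,\\ \partial_jW(x)&=\int_{\partial\Omega}\Big(\partial_jf\,\partial_n\Phi^x+\sum_i\partial_if\,\tau_{ij}\Phi^x\Big)d\sigma,\\ \partial_l\partial_jW(x)&=\sum_i\int_{\partial\Omega}\big((\tau_{il}\partial_jf)\,\partial_i\Phi^x+(\tau_{ij}\partial_if)\,\partial_l\Phi^x\big)\,d\sigma .\end{aligned}$$
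Up to order $k$, these are potentials as in (C) whose densities have $L^s$ norm at most $C[f]_{k,s}$. Hence $u$ satisfies (1), and $\nabla^ku$ has nontangential limits a.e.

*Boundary values.* If $x\notin\overline\Omega$, then $\Gamma^x$ agrees near $\overline\Omega$ with an element of $\mathcal B$. So (14) gives $S(x)=Y(x)$. Therefore
$$S-Y=\begin{cases}u-f&\text{in }\Omega,\\0&\text{outside }\overline\Omega.\end{cases}\tag{15}$$
It suffices to show that $S-Y$ and its gradient do not jump across $\partial\Omega$. The function $Y$ is the Newtonian potential of a bounded function, so it is $C^1$ on $\mathbb R^d$.

For $S$, suppose first that the $g_L$ are restrictions of smooth functions. By (3), each $\tau_{ij}$ can be moved onto $g_L$. Then $S$ and $\nabla S$ are potentials with bounded densities and at most two derivatives of $\Gamma$, so they are continuous across $\partial\Omega$. By (C), the jumps of $S$ and $\nabla S$ depend continuously in $L^s$ on $(g_L)$. By density, they vanish for all $g_L\in L^s$.

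Thus $u-f$ and $\nabla(u-f)$ tend to $0$ nontangentially a.e.

*General data.* If $[\dot f]_{k,s}=0$, take $u=0$. Otherwise write $\dot f=\sum_i\dot f_i$ in $WA^{k,s}$, with $f_i\in C_c^\infty(\mathbb R^d)$ and $\sum_i[f_i]_{k,s}\le2[\dot f]_{k,s}$. Let $u_i$ be the solutions just constructed.

By (1), for $j\le k$ the series $\sum_i\nabla^ju_i$ converges uniformly on compact subsets of $\Omega$, and uniformly on $\gamma(Q)$ for a.e. $Q$. Nontangential limits can therefore be taken term by term, and $u=\sum_iu_i$ has all the required properties. ∎

## 6. Uniqueness and the proof of Theorem 1

For small $\varepsilon$, choose $\zeta_\varepsilon\in C_c^\infty(\Omega)$ that equals $0$ where $\delta\le\varepsilon$, equals $1$ where $\delta\ge2\varepsilon$, and satisfies $|\nabla^j\zeta_\varepsilon|\le C_j\varepsilon^{-j}$. The strip $\Sigma_\varepsilon=\{x\in\Omega:\varepsilon\le\delta(x)\le2\varepsilon\}$ is covered by the boxes, and its points $X(y,t)$ have $\varepsilon\le t\le4M\varepsilon$. Let $N_\varepsilon$ be the maximal function over $\gamma(Q)\cap\{\delta\le4M\varepsilon\}$.

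Suppose that $w\in C^\infty(\Omega)$ and that $w,\nabla w\to0$ nontangentially at $Q=X(y,0)$. Integration along the vertical segment from $Q$ gives
$$|\nabla^jw(x)|\le C\varepsilon^{k-j}N_\varepsilon(\nabla^kw)(Q),\qquad x=X(y,t)\in\Sigma_\varepsilon,\quad0\le j\le k.\tag{16}$$
If $w$ is biharmonic, then (A) and (4) extend (16) to $k<j\le3$.

**Proposition 6.** *Existence for $P(m,s')$ implies uniqueness for $P(k,s)$.*

**Proof.** Let $u$ solve $P(k,s)$ with zero data, and let $\psi\in C_c^\infty(\Omega)$. Subtract from the smooth function $\Gamma*\psi$ a solution of $P(m,s')$ with the same data. The difference $G$ has zero data, $\Delta^2G=\psi$, and $N(\nabla^mG)\in L^{s'}$.

For small $\varepsilon$,
$$\int_\Omega u\psi=\int_\Omega\zeta_\varepsilon u\,\Delta^2G=\int_\Omega G\,\Delta^2(\zeta_\varepsilon u).$$
Apply (16) to $u$, and to $G$ with $m$ in place of $k$. Since $\Delta^2u=0$ and $k+m=3$,
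$$\Big|\int_\Omega u\psi\Big|\le C\int_{\Sigma_\varepsilon}|G|\sum_{j=0}^3\varepsilon^{j-4}|\nabla^ju|\,dx\le C\int_{\partial\Omega}N_\varepsilon(\nabla^mG)\,N_\varepsilon(\nabla^ku)\,d\sigma .$$
The last integrand is dominated by $N(\nabla^mG)N(\nabla^ku)\in L^1$. One of $k,m$ equals $1$, and the corresponding factor tends to $0$ a.e. as $\varepsilon\to0$. Hence $\int_\Omega u\psi=0$ for every $\psi$, so $u=0$. ∎

**Proof of Theorem 1.** Suppose that $P(m,s')$ is uniquely solvable. Each $\varphi\in\mathcal B$ is the unique solution with its own data, so
$$\|N(\nabla^m\varphi)\|_{s'}\le C[\varphi]_{m,s'}.$$
Proposition 4 now gives (13). Proposition 5 gives existence for $P(k,s)$, and Proposition 6 gives uniqueness. The choices $(k,s)=(2,p)$ and $(k,s)=(1,q)$ are the two implications. ∎

## 7. Proof of Theorem 2

Only this section uses the solvability of $(R)_2$, which is needed to define $\Lambda$.

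Apply (16) with $k=2$ to $w=u_f-f\in W^{2,2}(\Omega)$. In the derivatives of $\zeta_\varepsilon w$ of order at most two, the terms that differentiate $\zeta_\varepsilon$ have $L^2(\Omega)$ norm $O(\varepsilon^{1/2})$. Thus $\zeta_\varepsilon w\to w$ in $W^{2,2}(\Omega)$, and $u_f-f\in W_0^{2,2}(\Omega)$. Since $\Delta u_f$ and $\Delta u_g$ are harmonic and square integrable, it follows that
$$-\Lambda[f,g]=\int_\Omega\Delta u_f\,\Delta g=\int_\Omega\Delta f\,\Delta u_g.\tag{17}$$

Assume (2). For $\varphi\in\mathcal B$ we have $u_\varphi=\varphi$. So (17) yields (13) both for $(k,s)=(2,p)$ and for $(k,s)=(1,q)$. Proposition 5 gives existence for both problems, and Proposition 6 then gives uniqueness for both.

Conversely, assume that both problems are uniquely solvable. Then (13) holds with $(k,s)=(2,p)$. Given $f\in C_c^\infty(\mathbb R^d)$, let $u$ and $g_L$ be as in Proposition 5. Uniqueness for $(R)_{\min(p,2)}$ gives $u=u_f$.

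Integrate (15) against $\Delta^2\psi$, where $\psi\in C_c^\infty(\mathbb R^d)$. Using Fubini's theorem, $\Gamma*\Delta^2\psi=\psi$, and $u_f-f\in W_0^{2,2}(\Omega)$, we get
$$\sum_{L\in\mathcal L_1}\int_{\partial\Omega}g_L\,L\psi\,d\sigma-\int_\Omega\Delta f\,\Delta\psi=\int_\Omega\Delta(u_f-f)\,\Delta\psi .$$
By (17), the sum on the left equals $-\Lambda[f,\psi]$. The bound on $g_L$ in (14) now gives $|\Lambda[f,\psi]|\le C[f]_{2,p}[\psi]_{1,q}$, which is (2). ∎
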